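\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bad}{\Omega_{\mathrm{bad}}}

\begin{document}
\title{The Sample Complexity of Overcomplete Tensor Completion\\ by Nuclear Norm Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines, up to logarithmic factors, how many random entries nuclear norm minimization needs to complete an $n\times\cdots\times n$ tensor of order $d\ge3$ with $r$ random rank-one factors. The answer is $rn+\sqrt{rn^d}$. It holds for arbitrary coefficients and for all ranks up to order $n^{d-1}/\log n$, and the minimizer also returns the factors. For third-order tensors, the nuclear norm therefore reaches the information-theoretic limit $rn$, up to logarithms, throughout the overcomplete regime, and it misses this limit by a power of $n$ when $r\le n^{1-\epsilon}$. Restricting the atoms to have small entries removes the second term, so that $rn\,\mathrm{polylog}(n)$ entries suffice at every rank. The same sample sizes give exact recovery when a random quarter of the observations is replaced by arbitrary values, and stable recovery under noise. The proof builds a dual certificate as a martingale in the factors and combines it with an $\ell_1$ sampling inequality. The programs are convex, but no efficient algorithm for them is claimed.

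\medskip\noindent\textbf{Keywords:} Atomic norm, Dual certificate, Overcomplete tensor, Robust principal component analysis, Tensor completion, Tensor nuclear norm
\end{abstract}

\section{Introduction}
Large multi-mode arrays are seldom observed in full, and low tensor rank is the usual reason to believe that their missing entries can be filled in. Unlike a matrix, a tensor can have far fewer parameters than entries even when it is \emph{overcomplete}, meaning that its rank exceeds its side length. Li, Prater, Shen and Tang \cite{LPST} proposed to treat the rank-one factors as point sources on a product of spheres and to locate them by minimizing total mass. The minimal mass is the tensor nuclear norm. They studied fully observed third-order tensors of rank up to about $n^{17/16}$.

Their motivation lay in the inverse problems beyond this setting. They anticipated that the nuclear norm would complete a tensor from the information-theoretically minimal number of entries, and they left completion, denoising and robust principal component analysis open. For random factors, this paper settles the completion question up to logarithmic factors and proves guarantees for the other two problems.

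\subsection{The Tensor Completion Problem}
Fix $d\ge3$, and put $N=n^d$ and $\K=(\mathbb S^{n-1})^d$. For $u=(u^1,\dots,u^d)\in\K$ write $t(u)=u^1\otimes\cdots\otimes u^d$. The unknown tensor is
\begin{equation}\label{eq:T}
T=\sum_{i=1}^r\lambda_it_i,\qquad t_i=t(u_i),\quad u_i\in\K,\quad\lambda_i>0 .
\end{equation}
For $\Omega\subset[n]^d$, the map $P_\Omega$ sets the entries outside $\Omega$ to zero.

\begin{problem}
Recover $T$, and its decomposition \eqref{eq:T}, from $P_\Omega T$.
\end{problem}

The model has about $drn$ parameters, so order $rn$ entries are the fewest one can hope for.

\subsection{The Super-Resolution Framework}
The decomposition is encoded by the measure $\mu^\star=\sum_i\lambda_i\delta_{u_i}$. We identify points of $\K$ that give the same rank-one tensor, which removes the sign ambiguity. For $\beta\ge1$ let
\[
\K_\beta=\{x\in\K:\ \|x^k\|_\infty\le\sqrt{\beta/n}\ \text{ for all }k\}.
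\]
We estimate $\mu^\star$ by the following program over nonnegative Borel measures on $\K_\beta$:
\begin{equation}\label{eq:P}
\operatorname*{minimize}_{\mu}\ \mu(\K_\beta)\quad\text{subject to}\quad P_\Omega\int t(x)\,d\mu(x)=P_\Omega T .
\end{equation}
Let $\|X\|_{*,\beta}$ be the least mass of a measure on $\K_\beta$ with $\int t\,d\mu=X$. This is an atomic norm \cite{CRPW}, and \eqref{eq:P} minimizes it over all completions of the data. Since $\K_n=\K$, the choice $\beta=n$ gives the tensor nuclear norm $\|\cdot\|_*$. The only other value we use is $\beta_0=(2d+24)\log n$.

\section{Main Results}
We make two assumptions.

\medskip\noindent\textbf{Assumption I: Random factors.} The vectors $u_i^k$ are independent and uniform on $\mathbb S^{n-1}$. The coefficients $\lambda_i>0$ are arbitrary fixed numbers.

\medskip\noindent\textbf{Assumption II: Random sampling.} Each index belongs to $\Omega$ independently with probability $p=m/n^d\le1$, independently of the factors.

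\medskip
Put $\bar r=r+\log^dn$. The constants in this section depend only on $d$.

\begin{theorem}[Completion by the nuclear norm]\label{thm:main}
Under Assumptions I and II, suppose that
\begin{equation}\label{eq:m1}
m\ge C\Big(\bar rn\log n+\sqrt{\bar rn^d}\,\log^{5/2}n\Big).
\end{equation}
Then, with probability at least $1-n^{-10}$, $\mu^\star$ is the unique solution of \eqref{eq:P} with $\beta=n$. In particular, $T$ is the unique completion of least nuclear norm.
\end{theorem}

Both terms in \eqref{eq:m1} are necessary, apart from the logarithms.

\begin{theorem}[Converse]\label{thm:lower}
Under Assumptions I and II, suppose that $\bar r\log n\le cn^{d-1}$.
\begin{enumerate}
\item[(i)] The probability that $T$ is a completion of least nuclear norm is at most $m/\sqrt{rn^d}+n^{-10}$.
\item[(ii)] If $m\le rn$, then with probability at least $1-n^{-10}$ some tensor $T'\ne T$ of the form \eqref{eq:T}, with the same coefficients, agrees with $T$ on $\Omega$. Thus the data do not determine $T$, and $T$ is not the unique completion of least nuclear norm.
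\end{enumerate}
\end{theorem}

The obstruction in (i) comes from atoms concentrated on single entries. It disappears when such atoms are excluded.

\begin{theorem}[Completion with flat atoms]\label{thm:flat}
Under Assumptions I and II, suppose that $m\ge C\bar rn\log^{d+3}n$. Then, with probability at least $1-n^{-10}$, $\mu^\star$ is the unique solution of \eqref{eq:P} with $\beta=\beta_0$.
\end{theorem}

To treat imperfect data in both settings at once, define
\begin{equation}\label{eq:table}
\begin{array}{lll}
\beta=n:&m_0=\bar rn\log n+\sqrt{\bar rn^d}\log^{5/2}n,\quad&\Gamma=\sqrt{np}+\log^2n;\\[2pt]
\beta=\beta_0:&m_0=\bar rn\log^{d+3}n,&\Gamma=\beta_0^{(d-2)/2}\sqrt{np}\,\log^2n .
\end{array}
\end{equation}
The norms $\|\cdot\|_1$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ are entrywise.

\begin{theorem}[Corruption and noise]\label{thm:robust}
Under Assumptions I and II, let $\beta\in\{n,\beta_0\}$ and $m\ge Cm_0$. Suppose that $P_\Omega Y$ is observed, where $Y=T+E$. For suitable constants $c',C',C''>0$, each of the following holds with probability at least $1-n^{-10}$.
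\begin{enumerate}
\item[(i)] Let $\bad$ contain each element of $\Omega$ independently with probability $\gamma\le1/4$. Simultaneously for all $E$, every minimizer $\widehat T$ of $\|X\|_{*,\beta}+(c'/\Gamma)\|P_\Omega(X-Y)\|_1$ satisfies
\[
\frac1{n^d}\|\widehat T-T\|_1\le\frac{16}m\sum_{\omega\in\Omega\setminus\bad}|E_\omega| .
\]
\item[(ii)] Let the entries of $E$ be $N(0,\sigma^2)$ with $\sigma>0$, independent of each other and of everything else. Every minimizer $\widehat T$ of $\frac12\|P_\Omega(X-Y)\|_F^2+C'\sigma\Gamma\|X\|_{*,\beta}$ satisfies
\[
\frac1{n^d}\|\widehat T-T\|_1\le C''\sigma\sqrt{m_0/m}.
\]
\end{enumerate}
\end{theorem}

We make three comments. First, $\sqrt{rn^d}\le rn$ exactly when $r\ge n^{d-2}$. Up to logarithms, this is therefore the range in which the nuclear norm is information-theoretically optimal. For $d=3$ it is the overcomplete range. For example, a third-order tensor of rank $n^{3/2}$ is completed from $O(n^{5/2}\log n)$ entries. Second, Theorem \ref{thm:main} reaches ranks of order $n^{d-1}/\log n$, while the number of parameters exceeds the number of entries at order $n^{d-1}$. Third, Theorem \ref{thm:robust}(i) gives $\widehat T=T$ whenever the errors are confined to $\bad$, whatever their sizes and signs. None of the bounds involves the coefficients $\lambda_i$, and the programs do not need to know $r$.

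\section{Prior Art and Inspirations}
Nuclear norm minimization completes an incoherent matrix from $rn\,\mathrm{polylog}(n)$ entries \cite{CR,Gross}, and it tolerates gross errors \cite{CLMW}. For third-order tensors of multilinear rank $r$, Yuan and Zhang \cite{YZ1} proved that $\sqrt r\,n^{3/2}+r^2n$ entries suffice, up to logarithms and incoherence parameters. An incoherent version of the norm gave them $r^{(d-1)/2}n^{3/2}+r^{d-1}n$ for order $d$ \cite{YZ2}. They also asked there how tight the dependence $n^{d/2}$ is for the ordinary nuclear norm, which Theorem \ref{thm:lower}(i) answers. Their theorems apply to deterministic tensors, whereas ours need random factors. On the other hand, their bounds exceed the total number of entries once $r\ge n$.

The closest work is that of Kivva and Potechin \cite{KP}, who use the same random model. Building on \cite{PS}, they complete third-order tensors of rank up to $n^{3/2}/\mathrm{polylog}(n)$ in polynomial time, and they certify that the planted decomposition attains the nuclear norm. They also report a gap in the overcomplete part of the argument in the version of \cite{LPST} that they cite. We use no result from either paper. For $d=3$, and without logarithms, the guarantees for exact completion compare as follows.
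\begin{center}
\begin{tabular}{lll}
\hline
&Entries&Range of rank\\\hline
Nuclear norm \cite{YZ1}&$\sqrt r\,n^{3/2}+r^2n$&$r\lesssim n$\\
Incoherent nuclear norm \cite{YZ2}&$rn^{3/2}+r^2n$&$r\lesssim n$\\
Semidefinite relaxation \cite{KP}&$rn^{3/2}$&$r\lesssim n^{3/2}$\\
Nuclear norm, Theorems \ref{thm:main} and \ref{thm:lower}&$\sqrt r\,n^{3/2}+rn$ (tight)&$r\lesssim n^2$\\
Flat atoms, Theorem \ref{thm:flat}&$rn$ (tight)&$r\lesssim n^2$\\\hline
\end{tabular}
\end{center}

For fixed rank, sample sizes nearly linear in $n$ were known for approximate recovery by convex programs \cite{GPY} and for unique identifiability of generic tensors \cite{HT}. Robust principal component analysis with the tensor nuclear norm was analyzed for low multilinear rank in \cite{DBB,GJL}. Computing the tensor nuclear norm is NP-hard \cite{FL}, and there is evidence that efficient completion needs more samples than are statistically necessary \cite{BM}. Our results concern the statistical power of the norm.

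Several ideas below are borrowed. The certificate conditions and the division into far and near regions follow \cite{LPST}. The auxiliary norm \eqref{eq:aux}, and the expansion of an atom according to its first two transverse factors, come from \cite{YZ2}. The iterated gradient estimate in Appendix \ref{app:conc} is the method of \cite{AW,BGS}. The sampling inequality is an $\ell_1$ relative of restricted strong convexity \cite{NW}, and Appendix \ref{app:sparse} uses a dichotomy in the spirit of \cite{FKS}. The main new ingredient is the martingale certificate of Section \ref{sec:mart}, whose entries and spectral norm can be controlled together.

\section{Tensor Completion, Atomic Norms, and Duality}
The spectral norm of a tensor is $\|Z\|=\max_{x\in\K}\ip Z{t(x)}$. We also write $Z(x^1,\dots,x^d)$ for $\ip Z{x^1\otimes\cdots\otimes x^d}$. Leaving two modes unrestricted, define
\begin{equation}\label{eq:aux}
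\|Z\|_{(\beta)}=\max_{k<l}\ \max\Big\{|Z(x^1,\dots,x^d)|:\ \|x^j\|_2\le1\ \forall j,\ \ \|x^j\|_\infty\le\sqrt{\beta/n}\ \forall j\ne k,l\Big\}.
\end{equation}
Then $\|Z\|_{(\beta)}\le\|Z\|$, with equality for $\beta=n$.

\subsection{Tangent Spaces}
For $u\in\K$, let $\Pi_k(u)$ be the orthogonal projection onto the tensors obtained from $t(u)$ by replacing $u^k$ with an arbitrary vector. The sum of these $d$ spaces is the tangent space $\TT(u)$. It has dimension $D=d(n-1)+1$ and orthogonal projection
\begin{equation}\label{eq:Pu}
P_u=\sum_{k=1}^d\Pi_k(u)-(d-1)\,t(u)t(u)^\top .
\end{equation}
The map $u\mapsto P_u$ is Lipschitz in operator norm and is unchanged by flipping the sign of any factor. For uniform $u$ we have $\E P_u=(D/N)I$.

Write $\TT_i=\TT(u_i)$ and $P_i=P_{u_i}$. Let $P$ project onto $\TT=\sum_i\TT_i$, and let $P_{<s}$ project onto $\sum_{i<s}\TT_i$. We measure how far a tensor is from $\TT$ by the seminorm
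\[
|H|_\perp=\max\{\ip ZH:\ Z\perp\TT,\ \|Z\|_{(\beta)}\le1\}.
\]

\subsection{Dual Certificate and Subdifferential}
A tensor $Q$ has the \emph{Boundedness and Interpolation Property} (BIP) on $\K_\beta$ if $\ip Q{t_i}=1$ for all $i$, and $\ip Q{t(x)}<1$ for every $x\in\K_\beta$ with $t(x)\notin\{t_1,\dots,t_r\}$. We call $Q$ an \emph{$(\alpha,\delta)$-certificate} if $\|Q\|_\infty\le\alpha$ and $Q+Z$ has the BIP for every $Z\perp\TT$ with $\|Z\|_{(\beta)}\le\delta$. A certificate is not required to be supported on $\Omega$.

\begin{proposition}\label{prop:dual}
Suppose that all $u_i$ lie in $\K_\beta$, that the $t_i$ are linearly independent, and that an $(\alpha,\delta)$-certificate exists. Then $\|T\|_{*,\beta}=\sum_i\lambda_i$, and $\mu^\star$ is the only measure on $\K_\beta$ of this mass that represents $T$. Moreover, for every $H$,
\begin{equation}\label{eq:growth}
\|T+H\|_{*,\beta}\ge\|T\|_{*,\beta}-\alpha\|H\|_1+\delta|H|_\perp .
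\end{equation}
\end{proposition}
\begin{proof}
If $\mu$ represents $T$, then $\mu(\K_\beta)\ge\int\ip Q{t(x)}\,d\mu=\sum_i\lambda_i$. Equality forces $\mu$ to be carried by the $u_i$, and linear independence then determines its masses. For every $Z$ as in the definition of a certificate,
\[
\|T+H\|_{*,\beta}\ge\ip{Q+Z}{T+H}=\sum_i\lambda_i+\ip QH+\ip ZH .
\]
Maximizing over $Z$ gives \eqref{eq:growth}.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:flat} and \ref{thm:robust}}
\subsection{Proof Outline}
We first construct a tensor $Q$ that has small entries, satisfies $P_iQ=t_i$ for all $i$, and is close to $\sum_it_i$ in spectral norm (Proposition \ref{prop:Q}). Separate estimates far from and near to the true factors show that $Q$ is a certificate (Proposition \ref{prop:bip}). These steps do not involve $\Omega$. We then show that, for every $H$, the sampled entries control $\|H\|_1$ up to a multiple of $|H|_\perp$ (Proposition \ref{prop:sample}). Combined with \eqref{eq:growth}, this yields all three theorems.

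Below, ``w.h.p.''\ means with probability at least $1-n^{-K}$, where the fixed exponent $K$ can be taken as large as desired. The constants $C,c$ may depend on $d$ and $K$. Since $m\le n^d$, the hypotheses of the theorems, with $C$ large, imply
\begin{equation}\label{eq:small}
\bar r\log n\le c_0n^{d-1}
\end{equation}
with $c_0$ as small as we wish. This also makes $n$ as large as we wish. In each statement that fixes a small parameter $\epsilon$ or $\delta$, we assume \eqref{eq:small} with $c_0$ sufficiently small in terms of that parameter. The constants $C$ do not depend on the parameter. Finally, $\F_s$ is the $\sigma$-field generated by $u_1,\dots,u_s$, and $S_I=\sum_{j\in I}t_j$.

\subsection{Martingale Construction}\label{sec:mart}
We need four lemmas, which are proved in Appendices \ref{app:conc}--\ref{app:sum}. Call a random variable $\xi$ \emph{$b$-light} if $\E\exp((|\xi|/b)^{2/d})\le2$. Up to a constant factor in $b$, this is equivalent to $\|\xi\|_{L^q}\le bq^{d/2}$ for all $q\ge2$. In particular, a sum of boundedly many $b$-light variables is $Cb$-light.

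\begin{lemma}[Tangent fields]\label{lem:field}
Let $h(u)\in\TT(u)$ for $u\in\K$, and suppose that $h$ is bounded by $L$ and $L$-Lipschitz in Frobenius norm. Suppose that $h$ is either even in every factor or odd in every factor. Then, for uniform $u$ and fixed $X$ with $\|X\|_F\le1$, the variable $\ip X{h(u)-\E h(u)}$ is $C_Ln^{-d/2}$-light.
\end{lemma}

\begin{lemma}[Truncated martingales]\label{lem:mart}
Let $\xi_1,\dots,\xi_r$ be martingale differences with $|\xi_s|\le L$, each $b$-light conditionally on $\F_{s-1}$. Let $\mathcal E_s\in\F_s$ be events on which $|\xi_s|\le\eta$, and let $z\ge1$. Outside an event of probability $2e^{-z}$, if all the $\mathcal E_s$ occur, then
\[
\max_s\Big|\sum_{j\le s}\xi_j\Big|\le C\big(b\sqrt{rz}+b^{2/d}\eta^{1-2/d}z\big)+L\sum_s\PP(\mathcal E_s^c\mid\F_{s-1}).
\]
\end{lemma}

\begin{lemma}[Geometry of the tangent spaces]\label{lem:angle}
Fix $\epsilon\in(0,1/4]$. W.h.p., $\|P_{<s}P_s\|_\op\le\epsilon$ for all $s$, so the sum $\sum_i\TT_i$ is direct. Also, every coordinate tensor $e_\omega$ satisfies $\|Pe_\omega\|_F^2\le\nu:=C\bar r/n^{d-1}$.
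\end{lemma}

\begin{lemma}[Sums of random atoms]\label{lem:sum}
Fix $\delta\in(0,1/2]$. W.h.p., $|\ip{u_i^k}{u_j^k}|\le\delta$ for all $k$ and all $i\ne j$, and
\begin{equation}\label{eq:sum}
|\ip{S_I}{t(x)}|\le\max_{j\in I}|\ip{t_j}{t(x)}|^{1/3}+\delta
\end{equation}
for all $x\in\K$ and all sets $I$ of the form $[s]$ or $[r]\setminus\{i\}$. An empty maximum is zero.
\end{lemma}

The tensor $S_{[r]}$ satisfies the conditions $P_iQ=t_i$ only approximately. We impose them exactly, one at a time, as in recursive least squares. Before each update we add a predictable term that cancels its conditional mean.

\begin{proposition}\label{prop:Q}
Fix $\delta\in(0,1/2]$. W.h.p.\ there is a tensor $Q$ with
\[
P_iQ=t_i\ \ (i\in[r]),\qquad\|Q-S_{[r]}\|\le\delta,\qquad\|Q\|_\infty\le\alpha:=C\sqrt{\bar r\log n/N}.
\]
\end{proposition}
\begin{proof}
\textbf{The recursion.} Start from $Q_0=0$. At step $s$, put $F=I-P_{<s}$ and $\kappa(u)=\|P_{<s}P_u\|_\op$. Let $\chi$ equal $1$ on $[0,1/4]$, equal $0$ on $[1/2,\infty)$, and be linear in between. Define
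\[
M(u)=\chi(\kappa(u))\,(I-P_uP_{<s}P_u)^{-1}P_u,\qquad\bar M=\E_uM(u),
\]
with $M(u)=0$ when $\kappa(u)\ge1/2$. The average is over uniform $u$, with the past held fixed.

The operator $I-P_uP_{<s}P_u$ commutes with $P_u$, and its spectrum lies in $[1-\kappa(u)^2,1]$. Hence
\begin{equation}\label{eq:M}
0\preceq M(u)\preceq\tfrac43P_u,\qquad P_uFM(u)=P_u\ \text{ if }\kappa(u)\le\tfrac14 .
\end{equation}
It follows that $\|\bar M\|_\op\le2dn^{1-d}\le1/2$. The map $M$ is even in every factor. It is $C$-Lipschitz in operator norm, because $\kappa$ is Lipschitz and inversion is Lipschitz on the region where $\kappa\le1/2$.

Call step $s$ \emph{active} if $\|Q_{s-1}\|\le2$. At an inactive step set $Q_s=Q_{s-1}$. At an active step set
\begin{equation}\label{eq:rec}
Q'=(I-F\bar M)^{-1}Q_{s-1},\qquad Q_s=Q'+FM(u_s)(t_s-Q').
\end{equation}
Since $Q'-Q_{s-1}=F\bar MQ'$, the increment is
\begin{equation}\label{eq:inc}
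Q_s-Q_{s-1}=F\big[M(u_s)t_s-(M(u_s)-\bar M)Q'\big].
\end{equation}
It is orthogonal to $\TT_1,\dots,\TT_{s-1}$, so earlier interpolation conditions are preserved. If $\kappa(u_s)\le1/4$, then \eqref{eq:M} and \eqref{eq:rec} give $P_sQ_s=t_s$. The field $M(u)t(u)$ is odd in every factor and so has mean zero. Thus $(Q_s)$ is a martingale. So is
\[
R_s=Q_s-\sum_{j\le s,\ j\text{ active}}t_j .
\]

\smallskip\noindent\textbf{The increments.} Every fiber of a tensor has Euclidean norm at most the spectral norm of the tensor. At an active step we therefore have $\|Q_{s-1}\|_F\le2n^{(d-1)/2}$, and
\begin{equation}\label{eq:Qprime}
\|Q'\|_F\le2\|Q_{s-1}\|_F,\qquad\|F\bar MQ'\|_F\le Cn^{-(d-1)/2},\qquad\|Q'\|\le3 .
\end{equation}
The tensor $\Pi_k(u)Q'$ is $t(u)$ with its $k$th factor replaced by the vector $Q'(u^1,\dots,\cdot,\dots,u^d)$. This vector is bounded by $\|Q'\|$ and is $C\|Q'\|$-Lipschitz in $u$. By \eqref{eq:Pu}, the field $P_uQ'$ is bounded by $C$ and $C$-Lipschitz in Frobenius norm.

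Lemma \ref{lem:field} now applies to the odd fields $t(u)$ and $M(u)t(u)$, and to the even field $M(u)Q'=M(u)P_uQ'$. Test them against $X$ or $FX$, where $X$ is fixed and $\|X\|_F\le1$. By \eqref{eq:inc}, the increments of $\ip X{Q_s}$ and of $\ip X{R_s}$ are bounded by $C$ and are conditionally $b$-light, with $b=Cn^{-d/2}$.

\smallskip\noindent\textbf{The entries.} Apply Lemma \ref{lem:mart} to $\ip{e_\omega}{Q_s}$ with $z=K'\log n$ and $\eta=bz^{d/2}$, where $K'$ is a large constant. Let $\mathcal E_s$ be the event that the increment has absolute value at most $\eta$. Then $\PP(\mathcal E_s^c\mid\F_{s-1})\le2n^{-K'}$. A union bound over $\omega$ shows that w.h.p.
\begin{equation}\label{eq:entries}
\max_s\|Q_s\|_\infty\le Cb\big(\sqrt{r\log n}+\log^{d/2}n\big)\le\alpha .
\end{equation}

\smallskip\noindent\textbf{The spectral norm.} Fix a small $\epsilon>0$. Now let $\mathcal E_s$ be the event that either step $s$ is inactive, or $\kappa(u_s)\le\epsilon$ and $\|P_sQ'\|_F\le\epsilon$. These events do not depend on a test tensor.

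Each $\mathcal E_s$ holds w.h.p. The bound on $\kappa(u_s)$ is Lemma \ref{lem:angle}. If step $s$ is active and $\|Q_{s-1}\|_\infty\le\alpha$, then \eqref{eq:Qprime} and \eqref{eq:small} give
\[
\E\big[\|P_sQ'\|_F^2\mid\F_{s-1}\big]=\frac DN\|Q'\|_F^2\le4D\alpha^2\le\frac{\epsilon^2}4 .
\]
Concentration of Lipschitz functions on $\K$ then gives $\|P_sQ'\|_F\le\epsilon$ except with conditional probability $2e^{-c\epsilon^2n}$. By a union bound and Markov's inequality, w.h.p.\ all the $\mathcal E_s$ occur and $\sum_s\PP(\mathcal E_s^c\mid\F_{s-1})\le1/n$.

At an active step, writing $M=M(u_s)$, we have
\[
R_s-R_{s-1}=(M-P_s)t_s-P_{<s}Mt_s-FMP_sQ'+F\bar MQ' .
\]
On $\mathcal E_s$ the four terms have Frobenius norms at most $\frac43\epsilon^2$, $\frac43\epsilon$, $\frac43\epsilon$ and $Cn^{-(d-1)/2}$. Hence $\|R_s-R_{s-1}\|_F\le C\epsilon$.

Take a product of $1/(2d)$-nets of the $d$ spheres. It has at most $(5d)^{dn}$ points, and the spectral norm of a tensor is at most twice its largest absolute value on this net. At each net point $x$, apply Lemma \ref{lem:mart} to $\ip{t(x)}{R_s}$ with $\eta=C\epsilon$ and $z=(1+d\log5d)n$. Since $1-2/d\ge1/3$, w.h.p.
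\[
\max_s\|R_s\|\le C\big(\sqrt{r/n^{d-1}}+\epsilon^{1/3}+1/n\big)\le\delta ,
\]
provided that $\epsilon$, and then $c_0$, are small enough.

\smallskip\noindent\textbf{Removing the stopping rule.} Lemma \ref{lem:sum} gives $\|S_{[s]}\|\le1+\delta$ for all $s$. If the first $s$ steps are active, then $\|Q_s\|\le\|S_{[s]}\|+\|R_s\|\le1+2\delta\le2$, so step $s+1$ is active too. By induction all steps are active, and $Q=Q_r$ has the stated properties.
\end{proof}

\subsection{Far Region and Near Region}
Choose $\theta>0$, and then $\delta\in(0,\theta]$, depending only on $d$, such that
\begin{equation}\label{eq:theta}
\binom d2\big((2\theta)^{1/3}+3\theta\big)\le\frac14,\qquad(1-\theta^2/2)^{1/3}+3\delta<1 .
\end{equation}
This value of $\delta$ is fixed from now on.

\begin{proposition}\label{prop:bip}
Suppose that all $u_i$ lie in $\K_\beta$ and that the conclusions of Lemma \ref{lem:sum} and Proposition \ref{prop:Q} hold. Then $Q$ is an $(\alpha,\delta)$-certificate.
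\end{proposition}
\begin{proof}
Let $Z\perp\TT$ with $\|Z\|_{(\beta)}\le\delta$, and put $\widetilde Q=Q+Z$. Then $P_i\widetilde Q=t_i$ for all $i$, which gives interpolation. Also $\|\widetilde Q-S_{[r]}\|_{(\beta)}\le2\delta$. Let $x\in\K_\beta$.

\smallskip\noindent\textbf{Controlling the far region.} If $|\ip{t_i}{t(x)}|\le1-\theta^2/2$ for all $i$, then \eqref{eq:sum} and \eqref{eq:theta} give $|\ip{\widetilde Q}{t(x)}|<1$.

\smallskip\noindent\textbf{Controlling the near region.} Otherwise $|\ip{t_i}{t(x)}|>1-\theta^2/2$ for some $i$. Flip signs of the factors of $x$ so that every $c_k=\ip{x^k}{u_i^k}$ is positive. This changes $t(x)$ at most by a sign, and it gives $\|x^k-u_i^k\|_2\le\theta$ for all $k$. Write $x^k=c_ku_i^k+\xi^k$ with $\xi^k\perp u_i^k$, and put $\rho=\max_k\|\xi^k\|_2$.

Expand $t(x)$ multilinearly. The terms with at most one factor $\xi^k$ lie in $\TT_i$, which is orthogonal to $\widetilde Q-t_i$. Group the remaining terms by the first two positions $k<l$ that carry a $\xi$. This gives
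\[
\ip{\widetilde Q}{t(x)}=\prod_kc_k+\sum_{k<l}\ip{\widetilde Q-t_i}{X_{kl}} .
\]
Here the rank-one tensor $X_{kl}$ has factors $\xi^k,\xi^l$ in positions $k,l$, factors $c_ju_i^j$ in the other positions $j<l$, and factors $x^j$ in the positions $j>l$.

Split $\widetilde Q-t_i=(\widetilde Q-S_{[r]})+S_{[r]\setminus\{i\}}$. The factors of $X_{kl}$ outside positions $k,l$ satisfy the constraints in \eqref{eq:aux}, so the first part contributes at most $2\delta\rho^2$. For the second part, note that $d\ge3$ leaves some position $j\ne k,l$. After normalization, the factor in that position is within $\theta$ of $u_i^j$. Its inner product with $u_{i'}^j$ is therefore at most $\theta+\delta$ in absolute value for every $i'\ne i$. By \eqref{eq:sum}, the second part contributes at most $((\theta+\delta)^{1/3}+\delta)\rho^2$.

Since $\prod_kc_k\le\sqrt{1-\rho^2}\le1-\rho^2/2$, we obtain from \eqref{eq:theta} that $|\ip{\widetilde Q}{t(x)}|\le1-\rho^2/4$. If $\rho=0$, the original atom is $\pm t_i$, where $\widetilde Q$ takes the value $\pm1$. This proves the BIP.
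\end{proof}

\subsection{Controlling the Sampled Entries}
Let $g$ have independent standard Gaussian entries, and put $G=P_\Omega g$. In this subsection $q=\lceil\log n\rceil$. The next lemma is proved in Appendix \ref{app:sparse}.

\begin{lemma}[Sparse Gaussian tensors]\label{lem:sparse}
If $m\ge n\log n$, then $\big\|\,\|G\|_{(\beta)}\big\|_{L^q}\le C\Gamma$ in both cases of \eqref{eq:table}.
\end{lemma}

\begin{proposition}\label{prop:sample}
Let $\TT$ be a fixed subspace with $\max_\omega\|Pe_\omega\|_F^2\le\nu$. Suppose that $p\ge C\nu\log n$ and $m\ge n\log n$. Let $\bad$ be as in Theorem \ref{thm:robust}(i). There is a constant $C_1$ such that w.h.p., for all $H$,
\begin{align}
|\ip GH|&\le C_1\big(\sqrt{p\nu\log n}\,\|H\|_1+\Gamma|H|_\perp\big),\label{eq:noise}\\
\sum_{\omega\in\Omega\setminus\bad}|H_\omega|-\sum_{\omega\in\bad}|H_\omega|&\ge\frac p4\|H\|_1-C_1\Gamma|H|_\perp .\label{eq:sample}
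\end{align}
\end{proposition}
\begin{proof}
Consider the norm $\mathcal N(H)=\sqrt{p\nu\log n}\,\|H\|_1+\Gamma|H|_\perp$ and its dual $\mathcal N^*$. Splitting $G$ into $PG$ and $G-PG\perp\TT$ gives
\[
\mathcal N^*(G)\le\frac{\|PG\|_\infty}{\sqrt{p\nu\log n}}+\frac{\|G\|_{(\beta)}+\|PG\|}{\Gamma}.
\]
Let $\Sigma=\|PP_\Omega P\|_\op$. Inequality \eqref{eq:freedman} of Appendix \ref{app:angle}, applied to the independent matrices $1_{\omega\in\Omega}(Pe_\omega)(Pe_\omega)^\top$, gives $\PP(\Sigma>2p+2\nu z)\le Ne^{-z}$ for all $z>0$. Hence $\|\Sigma\|_{L^q}\le Cp$.

Given $\Omega$, the variable $\ip{PG}X$ is centered Gaussian with variance at most $\Sigma\|PX\|_F^2$. The largest absolute value among $J$ centered Gaussians of variance at most $v$ has $L^q$ norm at most $C\sqrt{v(\log J+q)}$. Apply this first to the coordinate tensors, and then to the net used in Proposition \ref{prop:Q}. We get
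\[
\big\|\,\|PG\|_\infty\big\|_{L^q}\le C\sqrt{p\nu\log n},\qquad\big\|\,\|PG\|\,\big\|_{L^q}\le C\sqrt{np}\le C\Gamma .
\]
With Lemma \ref{lem:sparse}, this proves $\|\mathcal N^*(G)\|_{L^q}\le C$. Markov's inequality gives \eqref{eq:noise}.

Let $\zeta_\omega$ equal $1$ on $\Omega\setminus\bad$, $-1$ on $\bad$, and $0$ elsewhere. These variables are independent, with mean $p(1-2\gamma)\ge p/2$. Put
\[
W=\sup_{\mathcal N(H)\le1}\Big|\sum_\omega(\zeta_\omega-\E\zeta_\omega)|H_\omega|\Big| .
\]
Let $\varepsilon_\omega$ be independent random signs. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} each cost a factor $2$ in $L^q$. The first replaces $\zeta_\omega-\E\zeta_\omega$ by $\varepsilon_\omega\zeta_\omega$, which has the law of $\varepsilon_\omega1_{\omega\in\Omega}$. The second replaces $|H_\omega|$ by $H_\omega$. Jensen's inequality then replaces the signs by Gaussians, so
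\[
\|W\|_{L^q}\le4\|\mathcal N^*(P_\Omega\varepsilon)\|_{L^q}\le4\sqrt{\pi/2}\,\|\mathcal N^*(G)\|_{L^q}\le C .
\]
Thus w.h.p.\ $\sum_\omega\zeta_\omega|H_\omega|\ge\frac p2\|H\|_1-C_1\mathcal N(H)$ for all $H$. The hypothesis on $p$ makes $C_1\sqrt{p\nu\log n}\le p/4$, which gives \eqref{eq:sample}.
\end{proof}

\subsection{Combining the Certificate and the Sampling Inequality}
A coordinate of a uniform unit vector exceeds $\sqrt{\beta_0/n}$ in absolute value with probability at most $2e^{-\beta_0/2}$. So all $u_i$ lie in $\K_{\beta_0}$ except with probability $2dn^{-12}$. Condition on factors for which $u_i\in\K_\beta$ and the conclusions of Lemmas \ref{lem:angle} and \ref{lem:sum} and of Proposition \ref{prop:Q} hold. By Propositions \ref{prop:dual} and \ref{prop:bip}, inequality \eqref{eq:growth} holds.

Substituting the values of $\nu$, $\alpha$ and $\Gamma$ gives, in both cases of \eqref{eq:table},
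\begin{equation}\label{eq:ratio}
\sqrt{\frac{\nu\log n}p}+\frac{\alpha\Gamma}p\le C\sqrt{\frac{m_0}m}\qquad(m\ge m_0).
\end{equation}
Indeed, the first term is $C\sqrt{\bar rn\log n/m}$. The second is at most $C(\sqrt{\bar rn\log n/m}+\sqrt{\bar rN}\log^{5/2}n/m)$ for $\beta=n$, and at most $C\sqrt{\bar rn\log^{d+3}n/m}$ for $\beta=\beta_0$. When $m/m_0$ is large, Proposition \ref{prop:sample} therefore applies. Write $H=\widehat T-T$.

\smallskip\noindent\textbf{Theorem \ref{thm:robust}(i).} Take $c'=\delta/C_1$ and put $\tau=c'/\Gamma$. On $\bad$ use $|H_\omega-E_\omega|-|E_\omega|\ge-|H_\omega|$. On the rest of $\Omega$ use $|H_\omega-E_\omega|-|E_\omega|\ge|H_\omega|-2|E_\omega|$. Comparing the objective at $\widehat T$ and at $T$, we get from \eqref{eq:growth} and \eqref{eq:sample} that
\[
-\alpha\|H\|_1+\delta|H|_\perp+\tau\Big(\frac p4\|H\|_1-C_1\Gamma|H|_\perp\Big)\le2\tau\sum_{\omega\in\Omega\setminus\bad}|E_\omega| .
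\]
The terms in $|H|_\perp$ cancel, and $\alpha\le\tau p/8$ by \eqref{eq:ratio}. Hence $\|H\|_1\le(16/p)\sum_{\Omega\setminus\bad}|E_\omega|$. Dividing by $N$ gives the claim.

\smallskip\noindent\textbf{Theorems \ref{thm:main} and \ref{thm:flat}.} Take $E=0$ and $\gamma=0$ above. Then $T$ is the only minimizer of the penalized objective, so it is the only completion of least $\|\cdot\|_{*,\beta}$ norm. Every solution of \eqref{eq:P} therefore represents $T$ and has mass $\sum_i\lambda_i$. By Proposition \ref{prop:dual} it equals $\mu^\star$.

\smallskip\noindent\textbf{Theorem \ref{thm:robust}(ii).} Take $C'=2C_1/\delta$ and write $P_\Omega E=\sigma G$. Comparing objectives and using \eqref{eq:growth} and \eqref{eq:noise} gives
\begin{equation}\label{eq:basic}
\tfrac12\|P_\Omega H\|_F^2+\sigma C_1\Gamma|H|_\perp\le\sigma ap\|H\|_1,\qquad a=C_1\sqrt{\frac{\nu\log n}p}+\frac{C'\alpha\Gamma}p .
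\end{equation}
By \eqref{eq:ratio}, $a\le C\sqrt{m_0/m}\le1/8$. Inequality \eqref{eq:sample} with $\gamma=0$ and \eqref{eq:basic} then give $\frac p8\|H\|_1\le\|P_\Omega H\|_1$. W.h.p.\ $|\Omega|\le2m$, so by \eqref{eq:basic} again,
\[
\frac{p^2}{64}\|H\|_1^2\le2m\|P_\Omega H\|_F^2\le4m\sigma ap\|H\|_1 .
\]
Thus $\|H\|_1/N\le256\,\sigma a$. In each case the total failure probability is at most $n^{-10}$.\hfill$\square$

\section{Proof of Theorem \ref{thm:lower}}
The hypothesis is \eqref{eq:small}. By Lemmas \ref{lem:angle} and \ref{lem:sum} and Propositions \ref{prop:dual}--\ref{prop:bip} with $\beta=n$, w.h.p.\ the sum $\sum_i\TT_i$ is direct and $\|T\|_*=\sum_i\lambda_i$. We work on this event.

\smallskip\noindent\textbf{Part (i).} If $T$ minimizes the nuclear norm over all completions, then some subgradient $Q$ at $T$ is supported on $\Omega$. It satisfies $\|Q\|\le1$ and $\ip QT=\sum_i\lambda_i$, so $\ip Q{t_i}=1$ for every $i$. Coordinate tensors are atoms, so $\|Q\|_\infty\le1$. Therefore
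\[
r=\ip Q{S_{[r]}}\le\|P_\Omega S_{[r]}\|_1 .
\]
Each entry of $S_{[r]}$ has second moment $r/N$, so the right side has expectation at most $m\sqrt{r/N}$. By Markov's inequality, it reaches $r$ with probability at most $m/\sqrt{rN}$.

\smallskip\noindent\textbf{Part (ii).} Except with probability $e^{-rn/3}$, we have $|\Omega|<2rn\le rd(n-1)=\dim\K^r$. Fix such an $\Omega$, and put $\Psi(u_1,\dots,u_r)=\sum_i\lambda_it(u_i)$. The map $P_\Omega\Psi$ is real analytic on the connected manifold $\K^r$. Its differential thus has constant rank, at most $|\Omega|$, on an open set of full measure. By the constant rank theorem, almost every configuration lies on a nonconstant smooth curve along which $P_\Omega\Psi$ is constant.

When $\sum_i\TT_i$ is direct, $\Psi$ is an immersion at the true configuration and hence is locally injective. The curve then supplies $T'\ne T$. Finally, $\|T'\|_*\le\sum_i\lambda_i=\|T\|_*$.\hfill$\square$

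\section{Conclusion}
For random factors, the nuclear norm completes a tensor from about $rn+\sqrt{rn^d}$ entries and from no fewer. With flat atoms, about $rn$ entries suffice. Both statements hold up to logarithmic factors, and they cover ranks almost up to the limit set by the number of parameters. We have not determined which logarithms are necessary. Recent estimates for sparse random tensors \cite{LP,ZZ} may lower the exponent $5/2$ in \eqref{eq:m1}. The construction uses the sign symmetry of independent factors, so symmetric tensors and deterministic overcomplete factors would need further arguments.

\appendix
\section{Proofs of Lemmas \ref{lem:field} and \ref{lem:mart}}\label{app:conc}
The uniform measure on $\K$ satisfies a logarithmic Sobolev inequality with constant $C/n$ \cite{Ledoux}. By \cite{AS}, every real Lipschitz function $f$ on $\K$ therefore satisfies
\[
\|f-\E f\|_{L^q}\le C\sqrt{q/n}\,\big\|\,|\nabla f|\,\big\|_{L^q}\qquad(q\ge2).
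\]
The same holds for $f$ with values in a Euclidean space, with $|\nabla f|$ replaced by the Hilbert--Schmidt norm $\|\nabla f\|_\HS$. To see this, apply the scalar inequality to $|f-\E f|$, whose gradient has norm at most $\|\nabla f\|_\HS$. Its mean is bounded by summing the case $q=2$ over coordinates.

\begin{lemma}\label{lem:multi}
Let $1\le\ell\le d$, and let $a^1,\dots,a^\ell:\K\to\R^n$ be $L$-Lipschitz. Suppose that $\E\bigotimes_{k\in J}a^k=0$ for every nonempty proper subset $J$ of $[\ell]$. Let $V$ be a linear map into a Euclidean space, and put $f=V(a^1\otimes\cdots\otimes a^\ell)$. Then
\[
\big\|\,|f-\E f|\,\big\|_{L^q}\le\big(CL\sqrt{q/n}\big)^\ell\|V\|_\HS\qquad(q\ge2).
\]
\end{lemma}
\begin{proof}
Let $f_k$ be the linear map on $\R^n$ obtained by leaving the $k$th argument free. The chain rule gives $\|\nabla f\|_\HS\le L\sum_k\|f_k\|_\HS$. For $\ell=1$ we have $f_1=V$, and the claim follows. For $\ell>1$, the Euclidean vector $f_k$ is the image of $\bigotimes_{j\ne k}a^j$ under a linear map with the same Hilbert--Schmidt norm as $V$. It has mean zero by hypothesis. Apply induction to each $f_k$, and then the gradient inequality to $f$.
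\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:field}]
By \eqref{eq:Pu}, $h=\sum_ku^1\otimes\cdots\otimes a^k\otimes\cdots\otimes u^d$, where
\[
a^k(u)=h(u)(u^1,\dots,u^{k-1},\cdot,u^{k+1},\dots,u^d)-\frac{d-1}d\ip{h(u)}{t(u)}\,u^k .
\]
Each $a^k$ is $CL$-Lipschitz. We check the mean condition of Lemma \ref{lem:multi} for the $k$th summand. A nonempty subproduct that omits $a^k$ is a product of independent centered vectors. Consider a proper subproduct that contains $a^k$. If $h$ is odd in every factor, then $a^k$ is odd in $u^k$, and so is the subproduct. If $h$ is even in every factor, then $a^k$ is odd in each $u^j$ with $j\ne k$, and the subproduct is odd in any omitted $u^j$. In every case the mean is zero. Apply Lemma \ref{lem:multi} with $\ell=d$ and $V=\ip X\cdot$, and sum over $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mart}]
Put $\xi_s'=\xi_s1_{\mathcal E_s}$ and $w_0=\frac12b^{-2/d}\eta^{-(1-2/d)}$. For $|w|\le w_0$ we have $|w\xi_s'|\le\frac12(|\xi_s'|/b)^{2/d}$. Hence $\E[\xi_s'^2e^{|w\xi_s'|}\mid\F_{s-1}]\le Cb^2$, and Taylor's formula gives
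\[
\E[e^{w\xi_s'}\mid\F_{s-1}]\le\exp\big(w\E[\xi_s'\mid\F_{s-1}]+Cw^2b^2\big).
\]
Apply the maximal inequality for nonnegative supermartingales with both signs of $w$. Outside probability $2e^{-z}$, all partial sums of $\xi_s'-\E[\xi_s'\mid\F_{s-1}]$ are at most $z/|w|+C|w|b^2r$ in absolute value. Choose $|w|=\min(w_0,b^{-1}\sqrt{z/r})$. Finally, since $\xi_s$ has conditional mean zero, $|\E[\xi_s'\mid\F_{s-1}]|\le L\,\PP(\mathcal E_s^c\mid\F_{s-1})$.
\end{proof}

\section{Proof of Lemma \ref{lem:angle}}\label{app:angle}
We use the matrix Freedman inequality \cite[Theorem 1.2]{Tropp}. Consider a sum of symmetric $k\times k$ martingale differences whose largest eigenvalues are at most $L$ and whose predictable quadratic variation has norm at most $v$. Its largest eigenvalue exceeds $y$ with probability at most $k\exp(-y^2/(2v+2Ly/3))$.

In particular, let $B_j$ be adapted, with $0\preceq B_j\preceq LI$ and $\sum_j\E[B_j\mid\F_{j-1}]\preceq vI$. The centered sum has predictable quadratic variation at most $Lv$, so
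\begin{equation}\label{eq:freedman}
\PP\Big(\Big\|\sum_jB_j\Big\|_\op>2v+2Lz\Big)\le ke^{-z}.
\end{equation}

Put $F_j=I-P_{<j}$ and $\kappa_j=\|P_{<j}P_j\|_\op$. The operator $P_{<j+1}-P_{<j}$ is the projection onto $F_j\TT_j$. If $\kappa_j\le1/2$, the restriction of $F_j$ to $\TT_j$ has squared singular values at least $3/4$. Therefore
\begin{equation}\label{eq:proj}
P_{<s}\preceq\frac43\sum_{j<s}F_jP_jF_j\qquad\text{whenever }\kappa_1,\dots,\kappa_{s-1}\le\tfrac12 .
\end{equation}

Fix a matrix $U$ with $k$ orthonormal columns in $\R^N$, where $k\le D$, and put $B_j=U^\top F_jP_jF_jU$. Then $\E[B_j\mid\F_{j-1}]\preceq(D/N)I$. By \eqref{eq:Pu},
\[
\|B_j\|_\op\le\|P_jF_jU\|_\HS^2\le\sum_{l=1}^d\|\Pi_l(u_j)F_jU\|_\HS^2 .
\]
Each norm in the last sum is the norm of a contraction of $F_jU$ with $d-1$ of the factors of $u_j$. Condition on $\F_{j-1}$ and apply Lemma \ref{lem:multi} with $\ell=d-1$ and $q$ a large multiple of $\log n$. This shows that w.h.p.\ $\|B_j\|_\op\le L:=Ck(\log n/n)^{d-1}$ for all $j$. Apply \eqref{eq:freedman} to the matrices $B_j1_{\|B_j\|_\op\le L}$. For each $s\le r+1$, w.h.p.
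\begin{equation}\label{eq:Bsum}
\Big\|\sum_{j<s}B_j\Big\|_\op\le C\,\frac{r+k\log^dn}{n^{d-1}} .
\end{equation}

First let $U$ be an orthonormal basis of $\TT_s$, which is independent of $\F_{s-1}$. Since $d\ge3$ and $k\le dn$, the right side of \eqref{eq:Bsum} is at most $\frac34\epsilon^2$ by \eqref{eq:small}. As $\kappa_s^2=\|U^\top P_{<s}U\|_\op$, a union bound, \eqref{eq:proj} and induction give $\kappa_s\le\epsilon$ for all $s$. Next take $U=e_\omega$ and $s=r+1$. Then \eqref{eq:proj}, \eqref{eq:Bsum} and a union bound over $\omega$ give $\|Pe_\omega\|_F^2\le C\bar r/n^{d-1}$.\hfill$\square$

\section{Proof of Lemma \ref{lem:sum}}\label{app:sum}
W.h.p., $\Delta:=\max_k\max_{i\ne j}|\ip{u_i^k}{u_j^k}|\le C\sqrt{\log n/n}$. This gives the first assertion. There are at most $2r$ sets $I$, so we may fix one of them. Write $M_I(x)=\max_{j\in I}|\ip{t_j}{t(x)}|$.

Put $\varrho=\delta/(4d+2)$ and take a product of $\varrho$-nets of the spheres, with at most $(3/\varrho)^{dn}$ points. Fix a small $\eta>0$. For a net point $y$, let $J(y)=\{j\in I:|\ip{t_j}{t(y)}|>\eta\}$.

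\smallskip\noindent\textbf{The small terms.} The variables $\ip{t_j}{t(y)}1_{j\notin J(y)}$, $j\in I$, are independent, symmetric and bounded by $\eta$. They are $Cn^{-d/2}$-light by Lemma \ref{lem:field}. Apply Lemma \ref{lem:mart} with sure events $\mathcal E_s$ and $z=An$, where $A=1+d\log(3/\varrho)$. W.h.p., for every net point $y$,
\[
|\ip{S_{I\setminus J(y)}}{t(y)}|\le C\big(\sqrt{Ar/n^{d-1}}+A\eta^{1/3}\big)\le\varrho ,
\]
provided that $\eta$ and $c_0$ are small enough in terms of $\delta$.

\smallskip\noindent\textbf{The large terms.} Any set of at most $1/\Delta$ of the $t_j$ has a Gram matrix of norm at most $2$. If such a set lies in $J(y)$, it therefore has at most $2/\eta^2$ elements. For large $n$ it follows that $J=J(y)$ has $|J|\le2/\eta^2$, and so $|J|\Delta\le\varrho$. For any $x\in\K$, H\"older's inequality and Gershgorin's theorem give
\[
\sum_{j\in J}|\ip{t_j}{t(x)}|\le M_I(x)^{1-2/d}\prod_{k=1}^d\Big(\sum_{j\in J}\ip{u_j^k}{x^k}^2\Big)^{1/d}\le M_I(x)^{1/3}+\varrho .
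\]
In particular $\|S_J\|\le2$.

\smallskip\noindent\textbf{Combining.} Given $x$, choose a net point $y$ whose factors are within $\varrho$ of those of $x$. Multilinearity and $\|S_{I\setminus J(y)}\|\le\|S_I\|+2$ give
\[
|\ip{S_I}{t(x)}|\le M_I(x)^{1/3}+2\varrho+d\varrho(\|S_I\|+2).
\]
Taking the maximum over $x$ shows that $\|S_I\|\le2$. Substituting this back proves \eqref{eq:sum}.\hfill$\square$

\section{Proof of Lemma \ref{lem:sparse}}\label{app:sparse}
\textbf{The case $\beta=n$.} Boedihardjo \cite[Theorem 1.1]{Boe} proves the following. If $Z$ has independent entries $Z_\omega\sim N(0,b_\omega^2)$, then
\[
\E\|Z\|\le\sqrt{2d}\,\sum_{k=1}^d\ \max_{\text{mode-$k$ fibers }f}\Big(\sum_{\omega\in f}b_\omega^2\Big)^{1/2}+Cd^3\log^2n\,\max_\omega|b_\omega| .
\]
Let $\phi$ be the largest number of sampled indices in a fiber. Given $\Omega$, this theorem and Gaussian concentration bound the $L^q$ norm of $\|G\|$ by $C(\sqrt\phi+\log^2n)$. The Chernoff bound and a union bound over fibers give $\|\phi\|_{L^q}\le C(np+\log n)$. The claim follows.

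\smallskip\noindent\textbf{The case $\beta=\beta_0$.} It suffices to treat the pair $(k,l)=(1,2)$ in \eqref{eq:aux}. Drop the Euclidean constraints on the other modes. By multilinearity, those arguments may then be taken to be $\sqrt{\beta/n}$ times sign vectors.

Next, every unit vector is a nonnegative combination of normalized $\{0,\pm1\}$-vectors with total weight at most $\sqrt{1+\log n}$. Indeed, if its absolute entries are $x_1^*\ge\dots\ge x_n^*$, and $x_{n+1}^*=0$, then the decomposition into level sets has weight
\[
\sum_j(x_j^*-x_{j+1}^*)\sqrt j\le\sum_jx_j^*/\sqrt j\le\sqrt{1+\log n}.
\]
The quantity to be bounded is therefore at most
\begin{equation}\label{eq:dyadic}
(\beta/n)^{(d-2)/2}(1+\log n)\ \max\frac{|G(v^1,\dots,v^d)|}{\sqrt{|A||B|}} .
\end{equation}
Here $v^1,v^2\in\{0,\pm1\}^n$ have nonempty supports $A,B$, and $v^3,\dots,v^d\in\{\pm1\}^n$.

Let $\mathsf C_{ab}$ count the sampled indices whose first two coordinates are $(a,b)$, and put $\Lambda=\|\mathsf C-\E\mathsf C\|_\op$. The matrix $\mathsf C-\E\mathsf C$ is a sum of independent centered matrices of norm at most $1$, with row and column variances at most $m/n$. Apply the inequality quoted in Appendix \ref{app:angle} to its symmetric dilation. Since $m\ge n\log n$, we get $\|\Lambda\|_{L^q}\le C\sqrt{(m/n)\log n}$.

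The number $e$ of sampled indices whose first two coordinates lie in $A\times B$ satisfies
\begin{equation}\label{eq:count}
e\le\frac m{n^2}|A||B|+\Lambda\sqrt{|A||B|}.
\end{equation}
Given $\Omega$, the variable $G(v^1,\dots,v^d)$ is $N(0,e)$. Let $\gamma_1$ be the maximum of $|G(v^1,\dots,v^d)|/\sqrt e$ over the at most $3^{dn}$ choices with $e>0$, and let $\gamma_2=\|g\|_\infty$. Then $\|\gamma_1\|_{L^q}\le C\sqrt n$ and $\|\gamma_2\|_{L^q}\le C\sqrt{\log n}$, and $\gamma_2$ is independent of $\Lambda$.

If the first term in \eqref{eq:count} is the larger one, use $|G(v^1,\dots,v^d)|\le\gamma_1\sqrt e$. Otherwise use $|G(v^1,\dots,v^d)|\le\gamma_2e$. The maximum in \eqref{eq:dyadic} is thus at most $\gamma_1\sqrt{2m}/n+2\Lambda\gamma_2$, which has $L^q$ norm at most $C\sqrt{m/n}\,\log n$. Since $n^{-(d-2)/2}\sqrt{m/n}=\sqrt{np}$, the lemma follows.\hfill$\square$

\end{document}
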